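\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal A}
\newcommand{\caC}{\mathcal C}
\newcommand{\caH}{\mathcal H}
\newcommand{\caM}{\mathcal M}
\newcommand{\caQ}{\mathcal Q}
\newcommand{\caT}{\mathcal T}
\newcommand{\frS}{\mathfrak S}
\newcommand{\op}{\mathsf{op}}
\newcommand{\gd}{\mathsf{gd}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\tot}{\mathsf{tot}}
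\newcommand{\add}{\mathsf{add}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\Wald}{\mathsf{Wald}_\infty^{\gd}}
\newcommand{\Exact}{\mathsf{Exact}_\infty}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\GR}{\mathsf{GR}}
\newcommand{\Pn}{\mathsf{Pn}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\hyp}{\mathsf{hyp}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\map}{\mathrm{map}}
\DeclareMathOperator*{\colim}{colim}

\title[Real additivity for $2$-simplicial Waldhausen $\infty$-categories]{Real additivity for $2$-simplicial Waldhausen $\infty$-categories with genuine duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real additivity theorem of Heine, Spitzweck and Verdugo concerns one real simplicial object, the $S_\bullet$-construction. We extend it to real simplicial Waldhausen $\infty$-categories with genuine duality $D$ whose underlying simplicial $\infty$-category is $2$-functorial. If $D_0=0$, real additivity always holds. In general we give a necessary and sufficient condition, on path components only, for the realization of the spaces of objects of $D$ to be grouplike and to satisfy real additivity. That realization then agrees with the realization of the real $K$-theory of $D$. For stable $\infty$-categories, real additivity is equivalent to being grouplike; an example shows that this fails for exact categories.

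As applications we obtain a real Gillet--Grayson construction, and we show that iterated $S_\bullet$-constructions with permuted directions deloop equivariant real $K$-theory by representation spheres, for every finite group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebraic $K$-theory is obtained from the space of objects of a category by forcing exact sequences to split. Waldhausen's additivity theorem \cite{Wal} says that one application of the $S_\bullet$-construction achieves this. It gives the deloopings of $K$-theory and, in the setting of $\infty$-categories, its universal property \cite{Bar16}.

Heine, Spitzweck and Verdugo \cite{HSV} carried this picture over to real $K$-theory. To a Waldhausen $\infty$-category with genuine duality $\caC$ they attach a genuine $C_2$-space of objects $\iota\caC$ and a real simplicial object $S_\bullet\caC$, and they set $\KR(\caC)=\Omega^{1,1}|\iota S_\bullet\caC|$. Write $\Hyp\,\caC=\caC\times\caC^\op$, and consider the map
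\[
\gamma_3\colon S_3\caC\to\Hyp\,\caC\times\caC
\]
that takes a three-step filtration to its subquotients. Their real additivity theorem \cite[Theorem 8.1]{HSV} states that $S_\bullet(\gamma_3)$ becomes an equivalence after realization in the non-abelian derived $\infty$-category $\mathsf D\Wald$. They deduce from it that $\iota\to\KR$ is the universal map to an additive theory.

\subsection{The real additivity theorem}

The same question can be asked of any real simplicial object $D$ of $\Wald$. We say that $D$ \emph{satisfies real additivity} if
\[
\gamma_3\colon|\iota S_3D|\to|\iota\,\Hyp\,D|\times|\iota D|
\]
is an equivalence of genuine $C_2$-spaces. We show that the relevant feature of $S_\bullet\caC$ is its $2$-functoriality: an inequality $f\le g$ between maps in $\Delta$ induces a natural transformation $f^*\to g^*$. We call $D$ \emph{$2$-simplicial} if its underlying simplicial $\infty$-category has such a structure. No Segal condition is imposed, and the transformations need not be compatible with the duality or its genuine refinement.

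The genuine $C_2$-space $|\iota D|$ has underlying space $|D^\simeq|$ and is a commutative monoid under direct sum. We call it \emph{grouplike} if its underlying space and its fixed points both are. Our main result is the following.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{i:main}
For a $2$-simplicial $D$ the following are equivalent.
\begin{enumerate}
\item The monoids $\pi_0(|\iota D|^{C_2})$ and $\pi_0|(S_2D)^\simeq|$ are groups.
\item $D$ satisfies real additivity, and $\pi_0|D^\simeq|$ is a group.
\item The maps $|\iota D|\to|\KR(D)|$ and $|\iota S_3D|\to|\KR(S_3D)|$ are equivalences.
\end{enumerate}
\end{introtheorem}

Thus, when $|D^\simeq|$ is grouplike, every obstruction to real additivity lies in $\pi_0$. The underlying obstruction is an explicit quotient of the bifunctor $\Ext^1$ of $D_0$, which we call the \emph{defect} of $D$. When $D_0=0$ there is no obstruction at all.

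\begin{introtheorem}[Theorem \ref{thm:reduced}]
If $D$ is $2$-simplicial and $D_0=0$, then $\gamma_3\colon S_3D\to\Hyp\,D\times D$ becomes an equivalence after realization in $\mathsf D\Wald$. Moreover $|\phi(D)|\simeq|\add(\phi)(D)|$ for every preadditive theory $\phi$ with values in genuine $C_2$-spaces, where $\add(\phi)$ is its additivization.
\end{introtheorem}

The case $D=S_\bullet\caC$ is \cite[Theorem 8.1]{HSV}, of which we obtain a new proof.

One would like the condition on $S_2D$ in Theorem \ref{i:main} to follow from the evidently necessary one on $D$. This is true for stable $\infty$-categories with genuine duality, that is, for Poincar\'e $\infty$-categories, and false in general.

\begin{introtheorem}[Theorem \ref{thm:stable} and Example \ref{ex:counter}]
If $D$ is $2$-simplicial and levelwise stable, then the following are equivalent: $D$ satisfies real additivity; $|\iota D|$ is grouplike; $|\iota D|\to|\KR(D)|$ is an equivalence. On the other hand, there is a $2$-simplicial $D$ consisting of ordinary exact categories which does not satisfy real additivity, although $|D^\simeq|$ and $|\iota D|^{C_2}$ are connected.
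\end{introtheorem}

The case we leave open is that of a non-stable $D$ for which $\pi_0|D^\simeq|$ is not a group. There $|\iota D|$ cannot agree with $|\KR(D)|$, and we do not determine when real additivity holds.

\subsection{Models for real $K$-theory and its deloopings}

Gillet and Grayson \cite{GG} described the $K$-theory space of an exact category as a realization, with no loops taken. Their construction is not self-dual. Theorem \ref{i:main} applies to a self-dual replacement $\GR_\bullet\caC$, which has $\GR_0\caC=\Hyp\,\caC\times\caC$.

\begin{introtheorem}[Theorem \ref{thm:GG}]\label{i:GG}
For every $\caC\in\Wald$ there is a natural equivalence of genuine $C_2$-spaces $|\iota\,\GR_\bullet\caC|\simeq\KR(\caC)$.
\end{introtheorem}

The real $S_\bullet$-construction deloops by the sign representation of $C_2$. Let now $G$ be any finite group with a homomorphism $\varepsilon\colon G\to C_2$. Let $G$ act on an exact $\infty$-category $\caC$, the elements outside $\ker\varepsilon$ acting contravariantly. The algebraic and hermitian $K$-theories of the homotopy fixed point categories form a genuine $G$-spectrum $\KR_G(\caC)$. In this application all dualities carry the standard refinement.

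\begin{introtheorem}[Theorem \ref{thm:deloop}]\label{i:deloop}
Let $T$ be a non-empty finite $G$-set and $V=\mathbb R^T\otimes\varepsilon$. The $T$-fold iterated $S_\bullet$-construction of $\caC$, with $G$ permuting the directions, realizes to the genuine $G$-space $\Omega^\infty(S^V\wedge\KR_G(\caC))$.
\end{introtheorem}

Free $G$-sets give all multiples of the regular representation.

\subsection*{Relation to other work}

Hermitian and real additivity theorems were proved for exact categories by Schlichting \cite{Sch} and Hesselholt--Madsen \cite{HM}, and for Poincar\'e $\infty$-categories by Calm\`es et al.\ \cite{CDH2}. The frameworks have since been compared \cite{HSVcomp,MS}, and the universal properties have been made multiplicative \cite{HSVmult,CDH4}. Those additivity theorems concern the $Q$- and $S_\bullet$-constructions and specific variants of them.

Without duality, particular $2$-simplicial objects were treated by Gillet--Grayson \cite{GG}, by Grayson \cite{Gra}, who gave sufficient conditions for the relative $S_\bullet$-construction, and by Poguntke \cite{Pog}. Malkiewich and Merling \cite{MM} use iterated $S_\bullet$-constructions to deloop equivariant $K$-theory by trivial representations, and spectral Mackey functors for the others. The term $2$-simplicial is taken from Dyckerhoff \cite{Dyc}. We are not aware of an earlier form of Theorem \ref{i:main}, with or without duality.

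Several ingredients of the proof have precedents. Pushing extensions forward along the transformations $f^*\to g^*$ is the mechanism of McCarthy's proof of additivity \cite{McC}, on which \cite{HSV} is modelled. Proposition \ref{prop:vertex} abstracts this mechanism, by an argument akin to Waldhausen's swallowing lemma \cite{Wal}. Proposition \ref{prop:transport} is a coherent version of the transport constructed in \cite[\S8.5]{HSV}. The identity $x+x\simeq x+0_*x$ behind Lemma \ref{lem:discrete} is the device used in \cite{GG}; for its hermitian counterpart we use the classical Eichler transformations.

\subsection{Outline}

\textbf{Part 1} involves no dualities. In \textbf{Section \ref{sec:vertex}} we compute realizations of left fibrations over a $2$-simplicial $\infty$-category, and in \textbf{Section \ref{sec:coeff}} we analyse the result for additive coefficients. \textbf{Part 2} treats real additivity: \textbf{Section \ref{sec:herm}} prepares the hermitian input, and \textbf{Section \ref{sec:add}} contains the main theorem. \textbf{Part 3} gives the two applications, in \textbf{Sections \ref{sec:GG} and \ref{sec:deloop}}.

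\part{\texorpdfstring{$2$-simplicial $\infty$-categories}{2-simplicial infinity-categories}}

\section{Realizations of left fibrations}\label{sec:vertex}

In this section we show that the realization of a left fibration over a $2$-simplicial $\infty$-category depends only on its fibers over the vertices.

\subsection{Definition and examples}

We regard $\Delta$ as a $2$-category by ordering each set $\Hom([m],[n])$ pointwise.

\begin{definition}
A \emph{$2$-simplicial $\infty$-category} is a $\Cat$-enriched functor $B\colon\Delta^\op\to\Cat$, so that $f\le g$ induces $f^*\to g^*$. Objects of $B_0$ are called \emph{vertices} and objects of $B_1$ \emph{edges}. An edge $\sigma$ determines a morphism $\sigma_0\to\sigma_1$ of $B_0$, through which it acts on any functor defined on $B_0$. We call $B$ \emph{additive} if all $B_n$ and all simplicial operators are additive.
\end{definition}

\begin{example}\label{ex:two}
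If $[n]\mapsto K_n$ is a $2$-functor to posets, such as $[n]\mapsto\Ar[n]$, then $\Fun(K_\bullet,\caC)$ is $2$-simplicial. If $B$ is $2$-simplicial, then so are $\Fun(\caT,B_\bullet)$, any family of full subcategories of the $B_n$ preserved by the simplicial operators, and the reverse $B^{\mathsf{rev}}\colon[n]\mapsto(B_{[n]^\op})^\op$. Limits of $2$-simplicial $\infty$-categories are formed levelwise.
\end{example}

Let $\mathbf\Delta^n$ be the simplicial poset $[m]\mapsto\Hom([m],[n])$. By the enriched Yoneda lemma \cite{Hin}, $B_n$ is the $\infty$-category of enriched maps $\mathbf\Delta^n\to B$. We use two consequences. First, each simplex $\sigma\colon\Delta^n\to B^\simeq$ of the simplicial space of objects extends to a map of simplicial $\infty$-categories $\mathbf\Delta^n\to B$, functorially in $\sigma\in\Delta_{/B^\simeq}$. Second, evaluation at $[0]$ gives a map of simplicial $\infty$-categories $B_\bullet\to\Fun([\bullet],B_0)$, $\sigma\mapsto(\sigma_0\to\dots\to\sigma_n)$.

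\begin{construction}
For a functor $\Phi\colon B_0\to\Spc$ we put
\[
\Co_B(\Phi)\coloneqq\colim_{([n],\sigma)\in\Delta_{/B^\simeq}}\ \colim_{i\in[n]}\ \Phi(\sigma_i).
\]
The functor $\Co_B$ preserves colimits, and $\Co_B(*)=|B^\simeq|$. For $\Phi\colon B_0^\op\to\Spc$ we put $\Co^B(\Phi)\coloneqq\Co_{B^{\mathsf{rev}}}(\Phi)$.
\end{construction}

\subsection{The vertex formula}

Let $e\colon\Delta\to\Delta$ be either the identity or the edgewise subdivision $[m]\mapsto[m]*[m]^\op$. Recall that $|e^*X|\simeq|X|$, naturally in the simplicial space $X$. A \emph{left fibration over $e^*B$} is a map of simplicial $\infty$-categories $E\to e^*B$ that is a left fibration in each degree. For $b\in B_0$, let $E_b$ be the simplicial space formed by the fibers over the degeneracies of $b$. The \emph{vertex functor} of $E$ is
\[
\Phi_E\colon B_0\to\Spc,\qquad b\mapsto|E_b|.
\]

\begin{proposition}\label{prop:vertex}
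There is an equivalence $|E^\simeq|\simeq\Co_B(\Phi_E)$, natural in the left fibration $E$ over $e^*B$. Dually, $|E^\simeq|\simeq\Co^B(\Phi_E)$ for a right fibration $E$ over $B$.
\end{proposition}

\begin{proof}
For an $n$-simplex $\sigma$ of $B^\simeq$ put $E_\sigma=e^*\mathbf\Delta^n\times_{e^*B}E$. The functor $e^*$ preserves colimits of simplicial spaces, and such colimits are stable under base change. Hence $E^\simeq\simeq\colim_\sigma E_\sigma^\simeq$.

For a simplicial $\infty$-category $F$, let $\|F\|$ be the realization of its levelwise classifying spaces. The constant maps include the constant simplicial poset $[n]$ into $e^*\mathbf\Delta^n$. We obtain maps
\begin{equation}\label{eq:zigzag}
|E_\sigma^\simeq|\longrightarrow\|E_\sigma\|\longleftarrow\|[n]\times_{e^*\mathbf\Delta^n}E_\sigma\|\simeq\colim_{i\in[n]}\Phi_E(\sigma_i),
\end{equation}
natural in $\sigma$ and $E$. The last identification holds because the classifying space of a left fibration is the colimit of the functor it classifies. It suffices to show that both arrows are equivalences.

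The right arrow is an equivalence in each simplicial degree, since $[n]\to\Hom(e[m],[n])$ preserves final objects.

For the left arrow, write $\|E_\sigma\|$ as the realization of $[k]\mapsto|\Fun([k],E_\sigma)^\simeq|$. We show that the degeneracy from degree $0$ to degree $k$ is an equivalence. Let $R$ be the nerve of the poset $\Hom([k],[n])$, mapping to $\Delta^n$ by evaluation at $0$. As $E_\sigma$ is a left fibration,
\[
\Fun([k],E_\sigma)^\simeq\simeq E_\sigma^\simeq\times_{e^*\Delta^n}e^*R,
\]
and the degeneracy is the base change of the section $c\colon\Delta^n\to R$ given by constant maps. The inequality $c\circ\ev_0\le\id$ is a homotopy $R\times\Delta^1\to R$ over $\Delta^n$. Applying $e^*$ and base changing gives a homotopy parametrized by the connected simplicial set $e^*\Delta^1$. So after realization the degeneracy is inverse to the projection.

The dual statement follows by passing to $B^{\mathsf{rev}}$.
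\end{proof}

\begin{remark}\label{rem:model}
Let $\int\Phi\to B_0$ be the left fibration classified by $\Phi$. Then
\[
E^\Phi_m\coloneqq B_m\times_{\Fun([m],B_0)}\Fun([m],{\textstyle\int}\Phi)
\]
is a left fibration over $B$ with vertex functor $\Phi$. So $\Co_B(\Phi)\simeq|(E^\Phi)^\simeq|$. In particular, $\pi_0\Co_B(\Phi)$ is the set of equivalence classes of pairs $(b,a)$ with $a\in\Phi(b)$, modulo $(\sigma_0,a)\sim(\sigma_1,\sigma_*a)$ for all edges $\sigma$.
\end{remark}

\section{Additive coefficients}\label{sec:coeff}

Throughout this section $B$ and $B'$ are additive $2$-simplicial $\infty$-categories such that $|B^\simeq|$ and $|B'^\simeq|$ are grouplike. A functor to spaces is called \emph{additive} if it preserves finite products.

\subsection{Functors of one variable}

\begin{lemma}\label{lem:discrete}
Let $A\colon B_0\to\Spc$ be additive. Then $p\colon\Co_B(A)\to|B^\simeq|$ maps each component by an equivalence onto a component.
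\end{lemma}

\begin{proof}
The $\infty$-categories $E^A_m$ have finite products, which are preserved by the simplicial operators, by $p\colon E^A\to B$ and by the zero section $z\colon B\to E^A$. So $p$ realizes to a split map of commutative monoids with grouplike target. It follows that $\Co_B(A)\simeq|B^\simeq|\times M$ as commutative monoids, where $M$ is the fiber of $p$. We must show that $M$ is discrete.

For $x\in E^A_m$ over $b$, the products $x\times x$ and $x\times zp(x)$ are the transports of $x$ along the diagonal and the first inclusion $b\to b\oplus b$. These two maps differ by a shear automorphism, which is natural in $b$ and in the additive $\infty$-category $B_m$. Thus $\id+\id\simeq\id+zp$ on $\Co_B(A)$. Projecting to $M$, we find that the doubling map of $M$ is homotopic to the identity.

Let $X\subset M$ be the component of a point $x$. It is closed under addition. The translations $t=(-)+x$ and $t'=x+(-)$ of $X$ are freely homotopic, and $t\circ t\simeq t$. Doubling induces $u\mapsto t_*(u)\,t'_*(u)$ on homotopy groups, and this map is an isomorphism.

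On $\pi_1$ the images of $t_*$ and $t'_*$ commute with each other and generate the group, so both are normal. They are conjugate, hence equal. So $\pi_1X$ is abelian, and freely homotopic maps agree on it. There we have $\id=2t_*$ and $t_*^2=t_*$. This gives $t_*=2t_*$, hence $t_*=0$ and $\pi_1X=0$. As $X$ is now simply connected, the same computation applies to every $\pi_nX$.
\end{proof}

We say that $a\in\pi_0A(\sigma_0)$ is \emph{killed} by the edge $\sigma$ if $\sigma_*a=0$, and dually for contravariant functors.

\begin{lemma}\label{lem:kill}
Let $A\to A'$ be a map of additive functors $B_0\to\Spc$. Suppose that $\pi_0A\to\pi_0A'$ is surjective and that its kernel is generated, as a subfunctor, by elements killed by edges. Then $\Co_B(\Psi\times A)\to\Co_B(\Psi\times A')$ is an equivalence for every functor $\Psi\colon B_0\to\Spc$.
\end{lemma}

\begin{proof}
Both sides preserve colimits in $\Psi$, so we may take $\Psi$ corepresentable. Then $\Psi\times A\to\Psi\times A'$ again satisfies the hypotheses, so we may take $\Psi=*$. By Lemma \ref{lem:discrete} it is enough to obtain a bijection on components.

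We define an inverse by sending $[b,a']$ to $[b,a]$, where $a$ is any lift of $a'$. If this is independent of the lift, then it respects the relations of Remark \ref{rem:model}, since $\sigma_*a$ lifts $\sigma_*a'$.

So let $k\in\pi_0A(\sigma_0)$ be killed by $\sigma$, and let $g\colon\sigma_0\to b$ be a morphism. The shear automorphism of $b\oplus\sigma_0$ defined by $g$ shows that
\[
[b,a]+[\sigma_0,k]=[b,a+g_*k]+[\sigma_0,k].
\]
The element $[\sigma_0,k]=[\sigma_1,0]$ comes from $\pi_0|B^\simeq|$ and is therefore invertible. Hence $[b,a]=[b,a+g_*k]$. Any two lifts differ by a finite sum of elements $g_*k$.
\end{proof}

\subsection{The defect of a bimodule}

A \emph{bimodule} is a functor $N\colon(B'_0)^\op\times B_0\to\Spc$ that is additive in each variable.

\begin{construction}
Put $N^0=\pi_0N$. Let $N^{i+1}$ be the quotient of $N^i$ by the sub-bimodule generated by the elements killed by an edge of $B$ if $i$ is even, and by an edge of $B'$ if $i$ is odd. The \emph{defect} of $N$ is $\Def(N)\coloneqq\colim_iN^i$. It is the largest quotient of $\pi_0N$ on which all edges of $B$ and of $B'$ act injectively. This construction does not use the grouplike assumption.
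\end{construction}

\begin{proposition}\label{prop:bimod}
For every $\Psi\colon B_0\to\Spc$ the map
\[
\Co_B\big(\Psi\times\Co^{B'}(N)\big)\to\Co_B\big(\Psi\times\Co^{B'}(\Def\,N)\big)
\]
is an equivalence.
\end{proposition}

\begin{proof}
Since $\Co_B$ and $\Co^{B'}$ preserve colimits, it suffices to treat the maps $N\to N^0$ and $N^i\to N^{i+1}$. Being killed by an edge in one variable is preserved by morphisms in the other variable. So each of these maps satisfies the hypothesis of Lemma \ref{lem:kill} in one of the variables, for every fixed value of the other. The colimits $\Co_B$ and $\Co^{B'}$ commute, so we may take the colimit in that variable first and apply the lemma.
\end{proof}

\part{Real additivity}

\section{\texorpdfstring{Waldhausen $\infty$-categories with genuine duality}{Waldhausen infinity-categories with genuine duality}}\label{sec:herm}

In this section we produce the left fibration to which Part 1 will be applied. We then prove an identity in its fibers, which reduces real additivity to a statement without duality.

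\subsection{Recollections}

An exact $\infty$-category embeds functorially, as an extension-closed subcategory, in a stable $\infty$-category, its stable envelope. Its exact sequences are the fiber sequences whose terms lie in it \cite{Kle,SW}. So the space $\Ext(c,b)$ of exact sequences $b\rightarrowtail x\twoheadrightarrow c$ is additive in each variable; we write $\Ext^1(c,b)$ for its $\pi_0$. Moreover, a map between two cofibrations is a pushout square if and only if it induces an equivalence on cofibers, and dually.

An object of $\Cat^\gd$ is an $\infty$-category $K$ with a duality $(-)^\vee$ and a right fibration $H_K\to\caH(K)$ over its $\infty$-category of hermitian objects. We write $H(x)$ for the fiber over $x$. The refinement $H_K$ is \emph{standard} if these fibers are contractible. Posets with duality always carry the standard refinement, so that $H_K=\{p\mid p\le p^\vee\}$.

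An object $\caC$ of $\Wald$ is an exact $\infty$-category with an exact duality and a refinement such that \cite[\S7.2]{HSV}:
\begin{enumerate}
\item[(W1)] $H(0)$ is contractible, and orthogonal sum makes the fibers of $H_\caC\to\caC$ grouplike commutative monoids;
\item[(W2)] $H$ sends every square lying over a pushout along a cofibration to a pullback.
\end{enumerate}
Points of the fiber of $H_\caC\to\caC$ over $x$ are called \emph{forms} on $x$. A form $q$ has an underlying map $q_\sharp\colon x\to x^\vee$. The space $\Pn\,\caC\coloneqq(\iota\caC)^{C_2}$ of \emph{Poincar\'e objects} consists of the pairs $(x,q)$ for which $q_\sharp$ is an equivalence.

We use the following results of \cite{HSV}.
\begin{enumerate}
\item[(F1)] (\S7.2) $\Wald$ is presentable and preadditive, has internal homs, and its limits are formed in $\Cat^\gd$. The functor $\Hyp\colon\Exact\to\Wald$, which sends $\caA$ to $\caA\times\caA^\op$ with the standard refinement, is both left and right adjoint to the forgetful functor. The counit gives $\hyp\colon\caC^\simeq\to\Pn\,\caC$, $x\mapsto x\oplus x^\vee$.
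\item[(F2)] (\S\S2.4, 7.2) $\Wald$ is cotensored over $\Cat^\gd$. For a hermitian object $x$ of $\caC^K$ one has $H(x)\simeq\lim_{p\in H_K^\op}H(x_p)$.
\item[(F3)] (\S8.2) $S_k\caC$ is a full subcategory of $\caC^{\Ar[k]}$, and $S_k$ commutes with $S_n$ and with $\Hom(\caT,-)$. Moreover $S_3\caC$ is equivalent to the subcategory of exact squares in $\caC^{[1]\times[1]^\op}$.
\item[(F4)] (\S\S3.1, 9.3) The realization of a real simplicial object is the realization of its edgewise subdivision. A real monoid $X$ in genuine $C_2$-spaces with grouplike underlying monoid satisfies $X_1\simeq\Omega^{1,1}|X|$. The functor $\Omega^{1,1}$ commutes with realizations of pointed objects whose underlying spaces are connected.
\item[(F5)] (\S\S9.2, 9.4, 10.3) Let $\frS=\Delta^1/\partial\Delta^1$. There is a natural real simplicial map $\theta\colon\frS_\bullet\wedge\caC\to S_\bullet\caC$, which in each degree is a section of the map taking all subquotients. It induces $\iota\to\KR$. The functor $\KR$ is grouplike and lifts to connective genuine $C_2$-spectra.
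\end{enumerate}

The hermitian objects of $\Ar[k]$ are the pairs $(i,j)$ with $i+j\le k$. Those with $i+j\ge k-1$ form a zigzag. It is cofinal, because its elements above any given $(i,j)$ form a non-empty interval. So (F2) gives, for a hermitian object $x$ of $S_k\caC$,
\begin{equation}\label{eq:H}
H(x)\simeq H(x_{0,k})\times_{H(x_{0,k-1})}H(x_{1,k-1})\times_{H(x_{1,k-2})}\cdots.
\end{equation}

\begin{remark}\label{rem:metabolic}
For $X=(x,q)\in\Pn\,\caC$ write $-X=(x,-q)$. There is $y\in\Pn\,S_3\caC$ with $y_{01}=x$, $y_{12}=0$ and $y_{03}=X\oplus-X$.

Indeed, $[1]\times[1]^\op\simeq[2]\sqcup_{[1]}[2]$ in $\Cat^\gd$, so a map from this square to $\caC$ is a span in $H_\caC$ between two Poincar\'e objects; compare \cite[\S8.5]{HSV}. The form of $X\oplus-X$ vanishes on the diagonal, which yields a span $X\oplus-X\leftarrow(x,0)\to0$. The associated square is a split exact sequence $x\to x\oplus x\to x^\vee$, and (F3) applies.
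\end{remark}

\subsection{Transport of isotropic subobjects}

Let $k\ge2$, and let $\ell\colon S_k\caC\to\caC$ be given by $\ell(x)=x_{01}$. Pushout makes $\ell$ a cocartesian fibration, and its cocartesian morphisms are those inverted by $d_0\colon S_k\caC\to S_{k-1}\caC$. Dually, $x\mapsto x_{k-1,k}$ is a cartesian fibration whose cartesian morphisms are those inverted by $d_k$; see \cite[\S8.5]{HSV}.

For $L\in\caC$ we write $L^c$ for the filtration $(L=\dots=L)$. For $k\ge3$ we let $r\colon S_k\caC\to S_{k-2}\caC$ be restriction to $\{1,\dots,k-1\}$, a map in $\Wald$.

\begin{proposition}\label{prop:transport}
For $k\ge3$ there is a left fibration $\ell\colon I_k\caC\to\caC$, natural in $\caC\in\Wald$, with the following properties.
\begin{enumerate}
\item On spaces of objects it is $\ell\colon\Pn\,S_k\caC\to\caC^\simeq$. Transport, written $f_*$, is compatible with orthogonal sums.
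\item The map $r$ extends to a functor $I_k\caC\to\Pn\,S_{k-2}\caC$, which is an equivalence on the fiber over $0$. We write $s$ for the inverse of this equivalence.
\item The map $u(L)=\hyp(L^c)$ extends to a section $\caC\to I_k\caC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a functor $G\colon[n]\times[n]^\op\to S_k\caC$ a \emph{grid} if $d_0G$ inverts the morphisms in the first variable and $d_kG$ inverts those in the second. Then $G_{01}$ factors through $[n]$, and $G_{k-1,k}$ factors through $[n]^\op$.

We claim that a grid amounts to an object $x=G(0,0)$, a string $G_{01}$ starting at $x_{01}$, and a string $G_{k-1,k}$ ending at $x_{k-1,k}$. Given these, $G(0,-)$ must be the cartesian lift of the second string. Then $G$ must be obtained from $G(0,-)$ by cocartesian lifts of the first string. Both lifts exist and are unique up to contractible choice. The result is a grid, because $d_k$ preserves $\ell$-cocartesian morphisms. This proves the claim.

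The equivalence just obtained is $C_2$-equivariant, and the duality exchanges the two strings. So a duality preserving grid amounts to a point $x\in((S_k\caC)^\simeq)^{hC_2}$ and one string $[n]\to\caC$ starting at $x_{01}$.

We turn to refinements. Let $x\to x'$ be a map of hermitian objects over an $\ell$-cocartesian morphism. Then $x'_{0,k}$ is the pushout of $x_{0,k-1}\rightarrowtail x_{0,k}$ along $x_{0,k-1}\to x'_{0,k-1}$, and $x_{ij}\simeq x'_{ij}$ for $i\ge1$. By (W2) and \eqref{eq:H}, the map $H(x')\to H(x)$ is an equivalence.

The hermitian objects of $[n]\times[n]^\op$ are the $(i,j)$ with $i\le j$, and those with $j\le i+1$ form a cofinal zigzag. So the space of lifts of a duality preserving grid $G$ to a map in $\Cat^\gd$ is
\[
H(G(0,0))\times_{H(G(0,1))}H(G(1,1))\times_{H(G(1,2))}\cdots\times_{H(G(n-1,n))}H(G(n,n)).
\]
Each $G(i,i+1)\to G(i+1,i+1)$ is $\ell$-cocartesian, so this space is $H(G(0,0))$.

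Let $(I_k\caC)_n$ be the space of maps $[n]\times[n]^\op\to S_k\caC$ in $\Cat^\gd$ whose underlying functor is a grid. We have shown that
\[
(I_k\caC)_n\simeq\Pn\,S_k\caC\times_{\caC^\simeq}\Fun([n],\caC)^\simeq
\]
via the initial vertex. Thus $I_k\caC$ is a left fibration of simplicial spaces over the complete Segal space of $\caC$, and is itself a complete Segal space \cite[\S2.3]{HSV}. The functor $I_k$ preserves products and $\Wald$ is preadditive, which gives (1).

For a grid $G$ the functor $rG$ inverts all morphisms. Both $[n]\times[n]^\op$ and its poset of hermitian objects are weakly contractible. So the maps $[n]\times[n]^\op\to S_{k-2}\caC$ in $\Cat^\gd$ that invert all morphisms form the space $\Pn\,S_{k-2}\caC$. This defines the functor in (2). On the subcategory where $x_{01}=0=x_{k-1,k}$, the functor $r$ is an equivalence, and by \eqref{eq:H} it is an equivalence on refinements. This proves (2).

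For (3), send a string $L\colon[n]\to\caC$ to the composite $[n]\times[n]^\op\to\Hyp\,\caC\to S_k\caC$ given by $(i,j)\mapsto L_i^c\oplus(L_j^c)^\vee$. This is a grid.
\end{proof}

Let $0_*$ denote transport along the zero endomorphism of $L=\ell(x)$, and let $\nabla\colon L\oplus L\to L$ be the fold map. By (3), $u(L)$ is the transport of $0$ along $0\to L$. We therefore have natural equivalences
\begin{equation}\label{eq:unit}
0_*x\simeq u(L)\oplus sr(x),\qquad\nabla_*(x\oplus u(L))\simeq x .
\end{equation}

\subsection{A cancellation identity}

\begin{lemma}[Eichler transformation]\label{lem:eichler}
Let $(x,q)\in\Pn\,\caC$, and let $i\colon P\to x$ be a morphism with $i^*q\simeq0$. The automorphism
\[
g(v,p,\xi)=(v+ip,\ p,\ \xi-i^\vee q_\sharp v)
\]
of $x\oplus P\oplus P^\vee$ lifts to an automorphism of the Poincar\'e object $(x,q)\oplus\hyp(P)$.
\end{lemma}

\begin{proof}
A form on a sum $a\oplus b$ is determined up to homotopy by its restrictions to $a$ and $b$ and by the component $a\to b^\vee$ of its underlying map. For hermitian structures this is clear, and for forms it then follows from (W1) and (W2).

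Let $h$ be the form of $\hyp(P)$, which vanishes on $P$ and on $P^\vee$. The restrictions of $g^*(q\oplus h)$ to $x$, $P$ and $P^\vee$ are $q$, $i^*q\simeq0$ and $0$. Its pairing of $x$ with $P$ is $i^\vee q_\sharp-i^\vee q_\sharp=0$. Its pairing of $x$ with $P^\vee$ is zero, and that of $P$ with $P^\vee$ is the one of $h$. Hence $g^*(q\oplus h)\simeq q\oplus h$.
\end{proof}

Fix $k\ge3$, and consider the functors of $\caC\in\Wald$
\[
Y=\Pn\,S_k\caC,\qquad Z=Y\times_{\caC^\simeq}(S_{k-1}\caC)^\simeq,
\]
where both maps to $\caC^\simeq$ are $\ell$. Let $Y_0\simeq\Pn\,S_{k-2}\caC$ be the fiber of $\ell\colon Y\to\caC^\simeq$ over $0$. For $\xi\in S_{k-1}\caC$, let $\xi^+\in S_k\caC$ be obtained by repeating the last term, so that $\ell(\hyp\,\xi^+)=\ell(\xi)$. Define
\[
\mu\colon Z\to Y,\qquad\mu(x,\xi)=\nabla_*(x\oplus\hyp\,\xi^+).
\]

\begin{proposition}\label{prop:cancel}
There are a natural map $y\colon Y\to Y_0$, a natural section $x\mapsto(x,\xi(x))$ of $Z\to Y$, and a natural homotopy
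\[
\mu\big(x\oplus y(x),\,\xi(x)\big)\simeq\mu\big(0_*x\oplus y(x),\,\xi(x)\big).
\]
\end{proposition}

\begin{proof}
The functor $Y$ is accessible and preserves limits, so it is corepresentable by (F1). By the Yoneda lemma it suffices to construct $y$, $\xi$ and the path for a single $x\in\Pn\,S_k\caC$. Put $L=\ell(x)$.

The poset $\Hom([k],[k])$ has the duality $f^\vee(i)=k-f(k-i)$, and $f\mapsto f^*x$ is a map $\Hom([k],[k])\to S_k\caC$ in $\Cat^\gd$. Let $\alpha$ send $1$ to $0$ and fix all other elements. Let $\beta$ send $1$ to $0$ and $k-1$ to $k$, and fix all other elements. Then $\id$ and $\beta$ are self-dual, and $\alpha$ lies below both. So $P=\alpha^*x$ fits in a span
\[
x\longleftarrow P\longrightarrow\beta^*x
\]
of objects with forms. We put $y=-\beta^*x$, which lies in $Y_0$. The span provides a map $i\colon P\to x\oplus y$ on which the form $q$ of $x\oplus y$ vanishes.

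We have $P_{01}=0$, so $P^\vee=\xi^+$ for some $\xi\in S_{k-1}\caC$, and $\hyp\,P\simeq\hyp\,\xi^+$. The map $i$ is an equivalence in position $(k-1,k)$. Hence $i^\vee q_\sharp$ induces an equivalence $L\simeq\ell(\xi)$, which makes $(x,\xi)$ a point of $Z$.

Apply Lemma \ref{lem:eichler} in $S_k\caC$. It gives an automorphism of $w=x\oplus y\oplus\hyp\,\xi^+$ whose image under $\ell$ is the automorphism $g(l,l')=(l,l'-l)$ of $L\oplus L$. So $g_*w\simeq w$ in the fiber of $I_k\caC$ over $L\oplus L$. Since $\nabla g=\nabla\circ(0\oplus\id)$, we conclude that
\[
\nabla_*w\simeq\nabla_*g_*w\simeq\nabla_*(0_*x\oplus y\oplus\hyp\,\xi^+).\qedhere
\]
\end{proof}

\section{The additivity theorem}\label{sec:add}

\subsection{Statement and plan of the proof}

In this section $D$ is a real simplicial object of $\Wald$ whose underlying simplicial $\infty$-category extends to a $2$-simplicial one. We fix such an extension. By (F4), the fixed points of $|\iota D|$ are $|\Pn\,D_{2\bullet+1}|$.

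\begin{definition}
The \emph{defect} $\Def(D)$ is the largest quotient of the bimodule $\Ext^1$ of $D_0$ on which all edges act injectively, in both variables.
\end{definition}

\begin{theorem}[Additivity]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The monoids $\pi_0|\Pn\,D_{2\bullet+1}|$ and $\pi_0|(S_2D)^\simeq|$ are groups.
\item $D$ satisfies real additivity, and $\pi_0|D^\simeq|$ is a group.
\item The maps $|\iota D|\to|\KR(D)|$ and $|\iota S_3D|\to|\KR(S_3D)|$ are equivalences.
\item $|\iota D|$ is grouplike and $\Def(D)=0$.
\end{enumerate}
\end{theorem}

The substance lies in deducing (2) and (3) from (4). In Section \ref{sub:under} we prove additivity on underlying spaces, with coefficients in an arbitrary left fibration. In Section \ref{sub:fixed} we take $I_kD$ as coefficients and use Proposition \ref{prop:cancel} to pass to fixed points. Section \ref{sub:proof} completes the proof.

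\begin{remark}
If $E$ is a simplicial exact $\infty$-category that is $2$-simplicial, then the real simplicial object $\Hyp\,E$ has underlying object $E\times E^{\mathsf{rev}}$. So the theorem contains a statement without duality: if $\pi_0|(S_2E)^\simeq|$ is a group, then $|(S_2E)^\simeq|\simeq|E^\simeq|^2$ and $|E^\simeq|\simeq|K(E)|$.
\end{remark}

\subsection{Underlying spaces}\label{sub:under}

\begin{proposition}\label{prop:under}
Suppose that $\pi_0|D^\simeq|$ is a group and $\Def(D)=0$. For every $j\ge2$ and every left fibration $F$ over $e^*D$, the functor $d_0$ induces an equivalence
\[
|F^\simeq\times_{e^*D^\simeq}e^*(S_jD)^\simeq|\longrightarrow|F^\simeq|\times|(S_{j-1}D)^\simeq|,
\]
where the pullback is taken along $\ell$. In particular $|(S_jD)^\simeq|\simeq|D^\simeq|^j$.
\end{proposition}

\begin{proof}
The last assertion follows from the case $F=e^*D$. By induction on $j$ we may therefore assume that $B'=S_{j-1}D$, which is $2$-simplicial by Example \ref{ex:two}, has $|B'^\simeq|$ grouplike.

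The $\ell$-cocartesian morphisms of $S_jD$ form a left fibration $E$ over $D$, with $E^\simeq=(S_jD)^\simeq$. Since $d_0$ inverts these morphisms, we get a map $F\times_{e^*D}e^*E\to F\times e^*B'^\simeq$ of left fibrations over $e^*D$. By Proposition \ref{prop:vertex}, we have to show that
\begin{equation}\label{eq:goal}
\Co_D(\Phi_F\times\Phi_E)\to\Co_D(\Phi_F\times|B'^\simeq|)
\end{equation}
is an equivalence.

For $b\in D_0$, let $(S_jD)_b$ be the simplicial $\infty$-category formed by the fibers of $\ell$ over the degeneracies of $b$. Pullback of extensions makes $d_0\colon(S_jD)_b\to B'$ a right fibration, and cocartesian transport makes it functorial in $b$. Its fiber over a filtration $c$ with total object $c_\tot$ is $\Ext(c_\tot,b)$, because the other terms of a lift of $c$ are obtained from the last one by pullback. The dual form of Proposition \ref{prop:vertex} now gives $\Phi_E\simeq\Co^{B'}(N)$ over $|B'^\simeq|$, for the bimodule
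\[
N(c,b)=|\Ext_{D_\bullet}(c_\tot,b)|.
\]

Note that $\pi_0N(c,b)$ is a quotient of $\Ext^1_{D_0}(c_\tot,b)$. The map $D\to B'$, $a\mapsto a^c$, takes edges to edges. So $(a,b)\mapsto\Def(N)(a^c,b)$ is a quotient of $\Def(D)$, and vanishes. For any $c\in B'_0$, the morphism $c\to(c_\tot)^c$ induces an equivalence on $N(-,b)$, hence a surjection on $\Def(N)(-,b)$. Thus $\Def(N)=0$, and \eqref{eq:goal} is an equivalence by Proposition \ref{prop:bimod}.
\end{proof}

\subsection{Fixed points}\label{sub:fixed}

\begin{proposition}\label{prop:odd}
Suppose either that $D_0=0$, or that $|\iota D|$ is grouplike and $\Def(D)=0$. Then
\[
\theta_k\colon|\iota(\frS_k\wedge D)|\to|\iota S_kD|
\]
is an equivalence for every odd $k$. In particular $D$ satisfies real additivity.
\end{proposition}

\begin{proof}
In both cases Proposition \ref{prop:under} gives the claim on underlying spaces. For fixed points we use induction on $k$, the case $k=1$ being trivial. Let $k\ge3$. We evaluate the functors $Y$, $Y_0$ and $Z$ on the simplicial object $D_{2\bullet+1}$ of $\Wald$. It suffices to show that
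\begin{equation}\label{eq:lr}
(\ell,r)\colon|Y|\to|D^\simeq|\times|Y_0|
\end{equation}
is an equivalence.

Suppose first that $D_0=0$. The map $(\ell,r)\colon I_kD_{2\bullet+1}\to e^*D\times Y_0$ of left fibrations over $e^*D$ is an equivalence on the fibers over the only vertex, by Proposition \ref{prop:transport}(2). So \eqref{eq:lr} is an equivalence by Proposition \ref{prop:vertex}.

In the second case, $|Y_0|$ is grouplike by induction. The map \eqref{eq:lr} has the section $u\oplus s$, and by \eqref{eq:unit} the other composite is $0_*$. So we must show that $0_*\simeq\id$ on $|Y|$.

Apply Proposition \ref{prop:under} with $F=I_kD_{2\bullet+1}$ and $j=k-1$. It shows that $(x,\xi)\mapsto(x,d_0\xi)$ is an equivalence $|Z|\to|Y|\times|(S_{k-2}D)^\simeq|$. This map has the section $(x,\eta)\mapsto(x,\ell(x)^c\oplus s_0\eta)$, which is then an inverse. Together with \eqref{eq:unit}, we obtain a homotopy of maps $|Z|\to|Y|$
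\[
\mu(x,\xi)\simeq\mu(x,\ell(x)^c\oplus s_0d_0\xi)\simeq x\oplus v(\xi),\qquad v(\xi)\coloneqq\hyp\big((s_0d_0\xi)^+\big)\in Y_0 .
\]
Substitute this into both sides of Proposition \ref{prop:cancel}. With $w(x)=y(x)\oplus v(\xi(x))$, we get
\[
\id\oplus w\simeq0_*\oplus w\colon|Y|\to|Y|.
\]
The map $w$ factors through the grouplike monoid $|Y_0|$. It is therefore invertible under $\oplus$ among homotopy classes of maps $|Y|\to|Y|$, and we may cancel it.
\end{proof}

Taking $D=S_\bullet\caC$ and using (F3), we see in particular that $\KR$ inverts $\theta_k$ for odd $k$, and hence inverts $\gamma_3$.

\subsection{Proof of the theorem}\label{sub:proof}

A \emph{preadditive theory} is a real functor $\phi\colon\Wald\to\Spc_*^{C_2}$ that preserves finite products and cotensors with $C_2$. Its additivization is $\add(\phi)=\Omega^{1,1}|\phi S_\bullet|$, so that $\KR=\add(\iota)$ \cite[\S9]{HSV}.

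\begin{lemma}\label{lem:deloop}
Let $\phi$ be a preadditive theory. Suppose that the underlying monoid of $|\phi D|$ is grouplike, and that $|\phi(\frS_k\wedge D)|\to|\phi S_kD|$ is an equivalence for all odd $k$. Then $|\phi D|\to|\add(\phi)D|$ is an equivalence.
\end{lemma}

\begin{proof}
The real simplicial space $X_k=|\phi(\frS_k\wedge D)|$ is a real monoid with $X_1=|\phi D|$. Put $X'_k=|\phi S_kD|$. The map $X\to X'$ is an equivalence after edgewise subdivision, so $X_1\simeq\Omega^{1,1}|X|\simeq\Omega^{1,1}|X'|$ by (F4). Each $|\phi S_\bullet D_n|$ has connected underlying space. So (F4) also identifies $\Omega^{1,1}|X'|$ with $|\add(\phi)D|$. The composite is the map induced by $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(4). The monoid $\pi_0|D^\simeq|$ is a retract of $\pi_0|(S_2D)^\simeq|$, so $|\iota D|$ is grouplike.

Let $\xi=(b\rightarrowtail x\twoheadrightarrow c)$ be an edge of $S_2D$. It gives a morphism of exact sequences $\xi_0\to\xi_1$ in $D_0$, so $b_*[\xi_0]=c^*[\xi_1]$ in $\Ext^1(c_0,b_1)$. The edges $b$ and $c$ act injectively on $\Def(D)$. Hence $[\xi_0]$ vanishes in $\Def(D)$ if and only if $[\xi_1]$ does. By (1), every exact sequence in $D_0$ is a summand of one in the component of $0$. So $\Def(D)=0$.

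(4)$\Rightarrow$(2). This is Proposition \ref{prop:odd}.

(4)$\Rightarrow$(3). For $D$, apply Proposition \ref{prop:odd} and Lemma \ref{lem:deloop}. The statement for $\Hyp\,D\times D$ follows, since $\iota$, $\KR$ and realization preserve finite products and cotensors with $C_2$. The statement for $S_3D$ follows because $\gamma_3$ is inverted by both $|\iota(-)|$ and $|\KR(-)|$.

(3)$\Rightarrow$(1). The functor $\KR$ is grouplike, and $(S_2D)^\simeq$ is a retract of $(S_3D)^\simeq$.

(2)$\Rightarrow$(1). The monoid $\pi_0|(S_2D)^\simeq|$ is a retract of $\pi_0|(S_3D)^\simeq|\cong(\pi_0|D^\simeq|)^3$, hence a group. Given $X=(x,q)\in\Pn\,D_1$, choose $y\in\Pn\,S_3D_1$ as in Remark \ref{rem:metabolic}. By real additivity, $y$ and $u(x)$ lie in the same component of $|\Pn\,S_3D_{2\bullet+1}|$. Taking total objects gives $[X]+[-X]=[\hyp\,x]$. The right-hand side comes from the group $\pi_0|D^\simeq|$, so $[X]$ is invertible.
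\end{proof}

\subsection{The reduced case and the stable case}

\begin{theorem}\label{thm:reduced}
Suppose that $D_0=0$. Then $\gamma_3\colon S_3D\to\Hyp\,D\times D$ becomes an equivalence after realization in $\mathsf D\Wald$. For every preadditive theory $\phi$, the map $|\phi D|\to|\add(\phi)D|$ is an equivalence. In particular $|\iota D|\simeq|\KR(D)|$.
\end{theorem}

\begin{proof}
By \cite[\S8.3]{HSV}, the realization of $D$ in $\mathsf D\Wald$ is the presheaf $\caT\mapsto|\iota\,\Hom(\caT,D)|$. Each $\Hom(\caT,D)$ is $2$-simplicial by Example \ref{ex:two}, and vanishes in degree $0$. By (F3) and Proposition \ref{prop:odd}, the map $\theta_k\colon\frS_k\wedge D\to S_kD$ realizes to an equivalence in $\mathsf D\Wald$ for every odd $k$. The case $k=3$ is the first claim.

Every $\phi$ extends to a functor on $\mathsf D\Wald$ that preserves realizations \cite[\S8.3]{HSV}, and $|\phi D|$ has connected underlying space. So Lemma \ref{lem:deloop} applies.
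\end{proof}

\begin{theorem}\label{thm:stable}
Suppose that each $D_n$ is stable, with all morphisms cofibrations. The following are equivalent:
\begin{enumerate}
\item $|\iota D|$ is grouplike;
\item $D$ satisfies real additivity;
\item $|\iota D|\to|\KR(D)|$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). By Theorem \ref{thm:main}, it remains to show that (1) implies $\Def(D)=0$, and that (2) implies that $\pi_0|D^\simeq|$ is a group.

Assume (1). Call $c\in D_0$ \emph{negligible} if the class of $\id_c\in\Ext^1(c,\Omega c)$ vanishes in $\Def(D)$. This is equivalent to $\Def(D)(c,-)=0$, and also to $\Def(D)(-,\Omega c)=0$. Let $\sigma$ be an edge. Since $\sigma$ acts injectively in the first variable, $\sigma_1$ is negligible if $\sigma_0$ is. Since $\Omega\sigma$ acts injectively in the second variable, the converse holds too. So all objects in the component of $0$ are negligible, and so are their summands. By (1) these are all the objects.

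Assume (2). Passing to a retract, $|(S_2D)^\simeq|\to|D^\simeq|^2$ is an equivalence. Let $\caQ$ be the Verdier quotient of $D_0$ by the cofibers of the maps $\sigma_0\to\sigma_1$, for all edges $\sigma$. The functors $D_n\to\Fun([n],\caQ)$ land in constant diagrams, so they induce a map $|(S_2D)^\simeq|\to(S_2\caQ)^\simeq$.

For $b\in D_0$, the shear automorphism of the sequence $b\rightarrowtail b\oplus b\twoheadrightarrow b$ is a loop with trivial image in $|D^\simeq|^2$. It is therefore trivial in $(S_2\caQ)^\simeq$, which means that $\id_b$ is zero in $\caQ$. So $b$ is a summand of a finite iterated extension of shifts of cofibers of edges. It suffices to show that such extensions lie in the component of $0$.

Every edge $\sigma$ comes with maps $s_0\sigma_0\to\sigma\to s_0\sigma_1$ in $D_1$. The cofiber of the first is an edge from $0$ to the cofiber of $\sigma_0\to\sigma_1$. Hence each shift $z$ of the cofiber of an edge admits an edge $\tau$ from $0$ to $z$. Given a fiber sequence $x\to y\to z$, the pullback $s_0y\times_{s_0z}\tau$ is an edge from $x$ to $y$. We conclude by induction on the length of the extension.
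\end{proof}

\subsection{Sharpness}

The first example shows that stability is needed in Theorem \ref{thm:stable}, and the second that $2$-functoriality is needed in Theorem \ref{thm:reduced}.

\begin{example}\label{ex:counter}
Consider finite-dimensional representations, over a field, of the quiver $3\to2\to1$ in which the composite of the two arrows is zero. There are five indecomposables: the simple modules $U_1,U_2,U_3$, of which $U_1$ is projective, and two further projective modules, which are non-split extensions
\[
U_1\rightarrowtail P_2\twoheadrightarrow U_2,\qquad U_2\rightarrowtail P_3\twoheadrightarrow U_3 .
\]
Let $\caA$ consist of the modules with no summand $U_2$. Every map from $U_2$ to an object of $\caA$ extends to $P_3$. Hence $\Ext^1(\caA,\caA)=0$, and $\caA$ is closed under extensions.

Let $E_n$ be the exact category of chains $b_0\rightarrowtail\dots\rightarrowtail b_n$ with all $b_j/b_i\in\caA$. Then $E$ is $2$-simplicial. The space $|E^\simeq|$ is connected, since there is an edge from $0$ to each object of $\caA$, and one from $U_2$ to $P_3$.

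Write $\underline\Hom$ for maps modulo those that factor through a projective. Pullback of extensions gives a map of bimodules
\[
\Ext^1(c,b)\to\Hom\big(\underline\Hom(U_2,c),\ \Ext^1(U_2,b)\big).
\]
For an edge $b_0\rightarrowtail b_1\twoheadrightarrow a$, each map $U_2\to a$ lifts to a map $U_2\to b_1$ that factors through $P_3$. So the edge induces a surjection on $\underline\Hom(U_2,-)$ and an injection on $\Ext^1(U_2,-)$. All edges therefore act injectively on the image of the displayed map, and that image contains the non-zero class of $P_2$.

Thus $D=\Hyp\,E$ has $\Def(D)\ne0$, while $|D^\simeq|$ and $|\iota D|^{C_2}$ are connected. By Theorem \ref{thm:main}, it does not satisfy real additivity.
\end{example}

\begin{example}
Let $\caC$ be the category of finite abelian groups with Pontryagin duality, and let $D=\frS_\bullet\wedge\caC$, so that $D_0=0$. The group $\pi_1|(S_2D)^\simeq|$ is the Grothendieck group of exact sequences under direct sum. It distinguishes $\mathbb Z/2\rightarrowtail\mathbb Z/4\twoheadrightarrow\mathbb Z/2$ from the split sequence with the same ends. So real additivity fails.
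\end{example}

\part{\texorpdfstring{Real $K$-theory}{Real K-theory}}

\section{A real Gillet--Grayson construction}\label{sec:GG}

Theorem \ref{thm:main} replaces $|\iota D|$ by $|\KR(D)|$, which can be computed degreewise. In this section we record the form of additivity used in such computations, and then give the first application.

\subsection{Isotropic decompositions}

The following is a version, for exact $\infty$-categories, of the isotropic decomposition principle of \cite{CDH2}.

\begin{lemma}\label{lem:iso}
Let $\caC\in\Wald$, and let $\caA,\caM\subset\caC$ be extension-closed full subcategories with $\caM^\vee=\caM$. Assume the following.
\begin{enumerate}
\item The mapping spaces from objects of $\caA$ to objects of $\caM$ and of $\caA^\vee$ are contractible.
\item There is an exact section $\kappa\colon\caC\to S_3\caC$ of $\ev_{03}$ with $\kappa_{01}\in\caA$, $\kappa_{12}\in\caM$ and $\kappa_{23}\in\caA^\vee$.
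\item $H(a)$ is contractible for each $a\in\caA$ with the zero hermitian structure.
\end{enumerate}
Then the sum map $\Hyp\,\caA\times\caM\to\caC$ induces an equivalence on $\KR$.
\end{lemma}

\begin{proof}
Let $\caC'\subset S_3\caC$ consist of the filtrations with subquotients in $\caA$, $\caM$ and $\caA^\vee$, in this order. It is closed under extensions and duality. By (1) and its dual, $\ev_{03}\colon\caC'\to\caC$ is fully faithful. By (2) it is an equivalence of exact $\infty$-categories.

For a hermitian object $x$ of $\caC'$, axiom (W2) identifies $H(x_{12})$ with the fiber of $H(x_{02})\to H(x_{01})$. The target is contractible by (3). So $H(x)\simeq H(x_{03})$ by \eqref{eq:H}, and $\ev_{03}$ is an equivalence in $\Wald$.

We obtain a map $\gamma\colon\caC\simeq\caC'\to\Hyp\,\caA\times\caM$ in $\Wald$, left inverse to the sum map. As $\KR$ inverts $\gamma_3$, it identifies $\ev_{03}$ with $\ev_{03}\theta_3\gamma_3$. Restricting to $\caC'$, we see that $\KR(\gamma)$ is also a right inverse.
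\end{proof}

\subsection{The construction}

\begin{construction}
Let $\caC\in\Wald$. Put $M_n=S_{[n]*[n]}\caC$. This is a real simplicial object in which the duality exchanges the two blocks. Let $P_n=S_{[0]*[n]}\caC$, a simplicial exact $\infty$-category. Both map to $S_n\caC$ by restriction to the second block, and we define
\[
\GR_\bullet\caC\coloneqq M\times_{\Hyp(S_\bullet\caC)}\Hyp\,P .
\]
An object of $\GR_n\caC$ is thus a triple
\[
(b,y,b')\in S_{[0]*[n]}\caC\times S_{[n]*[n]}\caC\times S_{[n]*[0]}\caC
\]
in which $b|_{[n]}$ is identified with the second block of $y$, and $b'|_{[n]}$ with the first. This description shows that $\GR_\bullet\caC$ is $2$-simplicial. We write $b_0\rightarrowtail\dots\rightarrowtail b_n$ and $b'_0\twoheadrightarrow\dots\twoheadrightarrow b'_n$ for the vertices of $b$ and $b'$.
\end{construction}

\begin{theorem}\label{thm:GG}
There is a natural equivalence of genuine $C_2$-spaces $|\iota\,\GR_\bullet\caC|\simeq\KR(\caC)$.
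\end{theorem}

\begin{proof}
Write $D=\GR_\bullet\caC$. We first verify condition (4) of Theorem \ref{thm:main}.

The underlying $\infty$-category of $D_0$ is $\caC^3$. For each $a\in\caC$ there is an edge from $0$ to $(a,a,0)$, and dually an edge from $(0,a,a)$ to $0$. So $\pi_0|D^\simeq|$ is a group. The bimodule $\Ext^1$ of $D_0$ is the sum of three copies of that of $\caC$. Edges of the first kind kill the first two copies, and edges of the second kind kill the third. So $\Def(D)=0$.

A point of $\Pn\,D_1$ consists of $y\in\Pn\,S_3\caC$ and an exact sequence $b=(b_0\rightarrowtail b_1\twoheadrightarrow y_{23})$. Write $[X,a]$ for the component of the degenerate point given by $X\in\Pn\,\caC$ and $a\in\caC$. For $i=0,1$ let $\rho_i=(0,i,i,1)\colon[3]\to[1]$. Restrict $y$ along the self-dual map $\rho_i^\vee*\rho_i$, and $b$ along $\rho_i$. The result is a point of $\Pn\,D_3$ whose outer face is $(y,b)$ and whose inner face is degenerate. The two choices of $i$ give
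\[
[y_{12},b_0]=[(y,b)]=[y_{03},b_1].
\]
So the classes $[X,0]$ and $[0,a]$ generate $\pi_0|\Pn\,D_{2\bullet+1}|$. Take $b_0=0$, and let $y$ be $u(a^\vee)$ or the object of Remark \ref{rem:metabolic}. We find $[\hyp\,a,a]=0$ and $[X\oplus-X,x^\vee]=0$. Hence all the generators are invertible.

By Theorem \ref{thm:main} we have $|\iota D|\simeq|\KR(D)|$. We compute the latter in genuine $C_2$-spectra, which is legitimate since $\Omega^\infty$ preserves realizations of connective objects.

Let $\caA\subset D_n$ consist of the triples $(b,0,0)$. Such a $b$ is constant, so $\caA\simeq\caC$. Let $\caM$ be defined by $b_0=0=b'_n$; it projects equivalently to $M_n$. Maps from the object of $\caA$ given by $a$ to $(b,y,b')$ are maps $a\to b_0$, which gives condition (1) of Lemma \ref{lem:iso}. The constant subobject $b_0$ and the constant quotient $b'_n$ give (2). Condition (3) holds because the refinement of $D_n$ is pulled back from $M_n$.

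Thus $\KR(D_n)\to\KR(M_n)$ has fiber $\KR(\Hyp\,\caC)$. By additivity, so does $\KR(\Hyp\,P_n)\to\KR(\Hyp\,S_n\caC)$, and $\KR$ preserves the pullback square defining $D_n$. The extra degeneracy contracts $P$ onto $S_0\caC=0$. After realization we obtain a fiber sequence
\[
|\KR(D)|\to|\KR(M)|\to|\KR(\Hyp\,S_\bullet\caC)|.
\]

The map $\theta$ identifies $\KR(M_n)$ with $\frS_{[n]*[n]}\wedge\KR(\caC)$. The real simplicial set $[n]\mapsto\frS_{[n]*[n]}$ is a circle made of two edges, which the involution exchanges. Hence $|\KR(M)|\simeq\Sigma^{1,1}\KR(\caC)$. Restriction to the second block collapses one of these edges, so $|K(M)|\to|K(S_\bullet\caC)|$ is an equivalence. The second map of the fiber sequence is therefore the unit from $|\KR(M)|$ to its cotensor with $C_2$. Its fiber is $\Omega^{1,1}\Sigma^{1,1}\KR(\caC)\simeq\KR(\caC)$.
\end{proof}

\section{Deloopings by representation spheres}\label{sec:deloop}

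In this section we apply Theorem \ref{thm:reduced} to homotopy fixed points of iterated $S_\bullet$-constructions. When the group permutes the directions, no single direction survives in the fixed points, but the $2$-functoriality of the diagonal does.

\subsection{Equivariant real $K$-theory}

Let $G$ be a finite group and $\varepsilon\colon G\to C_2$ a homomorphism. Let $G$ act on $\Exact$ through $\varepsilon$ and $(-)^\op$, and let $\caC\in\Exact^{hG}$. For a subgroup $J\le G$ put $J_0=J\cap\ker\varepsilon$ and
\[
\Gamma_J\caC=\begin{cases}\caC^{hJ_0}\text{ with the duality induced by }J/J_0&\text{if }J_0\ne J,\\ \Hyp(\caC^{hJ})&\text{if }J_0=J.\end{cases}
\]
We give $\Gamma_J\caC$ the standard refinement. Then $\Pn\,\Gamma_J\caC\simeq(\caC^\simeq)^{hJ}$ and $\Gamma_J\caC\simeq\Gamma_G(\caC^{G/J})$.

As $\Exact$ is preadditive, $X\mapsto\caC^X$ is a product preserving functor on spans of finite $G$-sets. So $X\mapsto\KR(\Gamma_G(\caC^X))^{C_2}$ is a spectral Mackey functor, that is, a genuine $G$-spectrum \cite{Bar17,GM}. We denote it by $\KR_G(\caC)$. It is connective, and by construction
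\[
X\wedge\KR_G(\caC)\simeq\KR_G(X\wedge\caC),
\]
naturally in the finite pointed $G$-set $X$. For $\varepsilon=\id_{C_2}$ it is $\KR(\caC)$. For trivial $\varepsilon$ it is the equivariant $K$-theory spectrum with $J$-fixed points $K(\caC^{hJ})$.

\subsection{The delooping theorem}

For a finite $G$-set $T$, let $S^T_n\caC\subset\Fun(\Ar[n]^T,\caC)$ consist of the diagrams that lie in $S_n\caC$ in each variable, with objectwise exact sequences. The group $G$ acts on $\Ar[n]^T$ by permuting the factors and, through $\varepsilon$, by the duality in all factors at once. So $S^T_{2\bullet+1}\caC$ is a simplicial object of $\Exact^{hG}$. We let $B^T\caC$ be the genuine $G$-space
\[
G/J\longmapsto\big|\big((S^T_{2\bullet+1}\caC)^\simeq\big)^{hJ}\big|.
\]

\begin{theorem}\label{thm:deloop}
Let $T$ be non-empty and $V=\mathbb R^T\otimes\varepsilon$. There is a natural equivalence of genuine $G$-spaces
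\[
B^T\caC\simeq\Omega^\infty\big(S^V\wedge\KR_G(\caC)\big).
\]
In particular $\Omega^VB^T\caC\simeq\Omega^\infty\KR_G(\caC)$.
\end{theorem}

\begin{proof}
For each $J\le G$, the real simplicial object $\Gamma_JS^T_\bullet\caC$ vanishes in degree $0$. It is $2$-simplicial, because $[n]\mapsto\Ar[n]^T$ is a $2$-functor to posets with $J_0$-action. By Theorem \ref{thm:reduced}, the map
\[
B^T\caC\to|\Omega^\infty\KR_G(S^T_{2\bullet+1}\caC)|
\]
is an equivalence on all fixed point spaces.

Restriction along $T$-tuples of maps $[n]\to[1]$ gives exact functors $\caC=S^T_1\caC\to S^T_n\caC$, which vanish if one of the maps is constant. They assemble to $G$-equivariant maps $\theta^T\colon\frS_n^{\wedge T}\wedge\caC\to S^T_n\caC$, natural for duality preserving maps in $\Delta$. We have $|\frS_{2\bullet+1}^{\wedge T}|\simeq S^V$, and $\Omega^\infty$ preserves realizations of connective $G$-spectra. So it remains to show that $\KR_G$ inverts $\theta^T$ for each $n$.

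Let $\widehat\caC$ be the stable envelope of $\caC$, and let $\Pi$ be the poset $\{1,\dots,n\}^T$. Evaluation at the points $(0,p_t)_{t\in T}$ identifies $S^T_n\widehat\caC$ with $\Fun(\Pi,\widehat\caC)$. Write $\gr_px$ for the value of $x$ at $(p_t-1,p_t)_{t\in T}$. Then $S^T_n\caC$ is the extension-closed subcategory on which all $\gr_px$ lie in $\caC$. Moreover $\theta^T=\bigoplus_{p\in\Pi}L_p$, where $L_p$ is left adjoint to evaluation at $p$.

Call $|p|=\sum_tp_t$ the degree of $p$. Restricting to $\{|p|\le d\}$ and left Kan extending defines a filtration of the identity of $S^T_n\caC$ by exact functors, with subquotients $\bigoplus_{|p|=d}L_p\gr_p$. It is preserved by $\ker\varepsilon$. The remaining elements of $G$ exchange degree $d$ with degree $d'=(n+1)|T|-d$.

By adjunction, $\map(L_pa,x)$ is contractible whenever $\gr_qx=0$ for all $q\le p$. This has two consequences. The subcategory $\caA_d$ of objects concentrated in degree $d$ is equivalent, via $\theta^T$, to $\prod_{|p|=d}\caC$. Also, all mapping spaces from $\caA_d$ to objects concentrated in higher degrees are contractible.

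Let $\caM_d$ consist of the objects concentrated in degrees from $d$ to $d'$. Suppose that $J_0\ne J$ and $d<d'$. Then Lemma \ref{lem:iso} applies to the subcategories $\caA_d^{hJ_0}$ and $\Gamma_J\caM_{d+1}$ of $\Gamma_J\caM_d$; its condition (3) is automatic for the standard refinement. Descending induction on $d$ shows that $\KR(\Gamma_J\theta^T)$ is an equivalence. If $J_0=J$, the filtration is $J$-equivariant, and the same conclusion follows from additivity for $K$-theory.
\end{proof}

\end{document}
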